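\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tL}{\widetilde L}
\newcommand{\Dx}{\Delta^\times}

\begin{document}
\title{A short proof of the invariance theorem for Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison proved that the root-grading type, nullity, centroid rank and root-space rank vector are isomorphism invariants of a centreless Lie torus that is finitely generated over its centroid. We prove this directly from the axioms, using no conjugacy theorem and no structure theory of simple Lie algebras. Two root gradings are compared by Gaussian elimination and one inequality. A supplement gives an elementary proof that isomorphic Lie tori of this kind are isotopic.
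\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$ and $\Lambda$ a free abelian group of finite rank. Let $\Delta$ be an irreducible finite root system, possibly nonreduced, with $0\in\Delta$. Put $\Dx=\Delta\setminus\{0\}$ and $Q=\mathbb Z\Delta$. A \emph{Lie torus of type $(\Delta,\Lambda)$} \cite{Y,N} is a $Q\times\Lambda$-graded Lie algebra $L=\bigoplus L_\alpha^\lambda$ over $k$ satisfying the following axioms, where $L_\alpha=\bigoplus_\lambda L_\alpha^\lambda$ and $L^\lambda=\bigoplus_\alpha L_\alpha^\lambda$.
\begin{itemize}
\item[(LT1)] $L_\alpha\ne0$ if and only if $\alpha\in\Delta$.
\item[(LT2)] $L_\alpha^0\neq0$ for indivisible $\alpha\in\Dx$. If $\alpha\in\Dx$ and $L_\alpha^\lambda\ne0$, then $L_\alpha^\lambda=ke$ and $L_{-\alpha}^{-\lambda}=kf$, where $[e,f]$ acts on each $L_\beta$ as the scalar $\langle\beta,\alpha^\vee\rangle$.
\item[(LT3)] The spaces $L_\alpha$, $\alpha\in\Dx$, generate $L$.
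\item[(LT4)] The $\lambda$ with $L^\lambda\ne0$ generate $\Lambda$.
\end{itemize}
The \emph{centroid} $C$ of $L$ is the algebra of $k$-linear maps $c\colon L\to L$ with $c[x,y]=[cx,y]=[x,cy]$. We call $L$ \emph{fgc} if it is a finitely generated $C$-module. If $L$ is centreless, then $C$ is an integral domain (Section~\ref{sec:centroid}). We write $K$ for its fraction field and $\tL=K\otimes_CL$ for the \emph{central closure}. The rank of a $C$-module $X$ is $\dim_K(K\otimes_CX)$.

Allison's four invariants are the type of $\Delta$, the \emph{nullity} $\rank\Lambda$, the \emph{centroid rank} $\rank_CL$, and the \emph{root-space rank vector}, which lists $\rank_CL_\alpha$ for short, long and extra-long roots $\alpha$. Here is his main theorem \cite[Theorem~6.2]{A}, in the stronger form of \cite[Proposition~6.1]{A}.

\begin{theorem}\label{main}
Let $L$ and $L'$ be fgc centreless Lie tori of types $(\Delta,\Lambda)$ and $(\Delta',\Lambda')$, with centroids $C$ and $C'$. Suppose that $L\cong L'$, or merely that $\tL\cong\tL'$, as $k$-algebras. Then $\rank\Lambda=\rank\Lambda'$, and there is an isomorphism of root systems $\phi\colon\Delta\to\Delta'$ such that
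\[
\rank_CL_\alpha=\rank_{C'}L'_{\phi(\alpha)}\qquad(\alpha\in\Delta).
\]
In particular, the four invariants of $L$ and $L'$ agree.
\end{theorem}

\subsection*{Previous proofs}
Allison starts from structural results in \cite{ABFP,BN}. He proves that $L$ is prime and deduces from the theory of central closures \cite{EMO} that $\tL$ is central simple. He then proves that $KL_0^0$ is a maximal split toral subalgebra of $\tL$. Finally he applies the conjugacy theorem for such subalgebras \cite[Chapter~I]{S}.

Chernousov, Gille and Pianzola \cite{CGP} later gave a second route, by proving a conjugacy theorem in $L$ itself. They use the multiloop realization of \cite{ABFP}, reductive group schemes and Bruhat--Tits buildings. These are the two proofs that I know of. Conjugacy in the non-fgc case, which is not considered here, is proved in \cite{CNP}.

\subsection*{What is new}
The proof below needs neither the simplicity of $\tL$, nor the maximality of $KL_0^0$, nor any conjugacy theorem. All three are replaced by Proposition~\ref{compare}, which gives the map $\phi$ by an explicit formula. Beyond standard algebra, we use only basic facts about finite root systems \cite[Chapter~VI, \S1]{B} and one fact about $\mathfrak{sl}_2$: in a finite-dimensional module, $e^m$ is injective on the weight space of weight $-m<0$.

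The proof occupies Sections~\ref{sec:compare}--\ref{sec:proof}. Allison's maximality theorem then follows in a few lines (Theorem~\ref{max}). Section~\ref{sec:supp}, which is not needed for either result, gives an elementary proof of the conjugacy statement that Allison took as his Assumption~(C).

Some preliminary ideas are borrowed, although all are proved here. Property (D) below is \cite[Lemma~3.5]{A}, and Lemma~\ref{domain}(b) abridges Allison's primeness argument. Reading the nullity off the field $K$ is also his idea. The grading of the centroid is in \cite{BN}. Lemma~\ref{flags} is the classical fact that two flags have a common adapted basis.

\section{Comparing two gradings}\label{sec:compare}

We order each grading group lexicographically with respect to some basis. The \emph{degree} $\deg x$ of an element $x\neq0$ is the largest degree in which $x$ has a nonzero component. That component is the \emph{leading term} $\lt x$. If an iterated bracket of leading terms is nonzero, it is the leading term of the same bracket of the original elements. For a second grading we write $\deg'$ and $\lt'$.

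Call a pair $(\alpha,\beta)$ of nonzero roots \emph{obtuse} if $m=-\langle\beta,\alpha^\vee\rangle>0$. The reflection $s_\alpha$ then sends $\beta$ to $\beta+m\alpha$. For example, $(\alpha,-\alpha)$ is obtuse with $m=2$.

By a \emph{$\Delta$-domain} we mean a centreless $Q$-graded Lie algebra $M$ over a field of characteristic $0$ that satisfies (LT1), (LT3) and
\begin{equation}\tag{D}
(\ad x)^my\ne0\quad\text{if $(\alpha,\beta)$ is obtuse, $0\ne x\in M_\alpha$ and $0\ne y\in M_\beta$.}
\end{equation}
If $M$ is finite-dimensional, then (D) and $s_\alpha=s_{-\alpha}$ give $\dim M_\beta\le\dim M_{s_\alpha\beta}$ for all $\alpha,\beta\in\Dx$, and hence equality. So $\dim M_\beta$ depends only on the length of $\beta$. In particular,
\begin{equation}\label{sym}
\dim M_\alpha=\dim M_{-\alpha}.
\end{equation}

\begin{lemma}\label{flags}
A finite-dimensional vector space with two gradings has a basis $(b_i)$ such that both $(\lt b_i)$ and $(\lt' b_i)$ are bases.
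\end{lemma}

\begin{proof}
Take homogeneous bases $(e_i)$ and $(f_i)$ for the two gradings, each listed by nondecreasing degree. The \emph{pivot} of a nonzero vector is the largest $j$ such that $e_j$ occurs in it. Successively obtain $b_i$ from $f_i$ by subtracting multiples of $b_1,\dots,b_{i-1}$ until its pivot differs from theirs. Then $(b_i)$ is triangular with respect to $(f_i)$ and, after reordering, with respect to $(e_i)$. The respective leading terms are triangular too, with the same nonzero diagonal entries.
\end{proof}

\begin{lemma}\label{linear}
Let $f$ be a map from $\Dx$ to an abelian group, with $f(\beta+m\alpha)=f(\beta)+mf(\alpha)$ for all obtuse pairs. Then $f$ extends to a homomorphism on $Q$.
\end{lemma}

\begin{proof}
The pair $(\alpha,-\alpha)$ gives $f(-\alpha)=-f(\alpha)$. Hence $f(s_\alpha\beta)=f(\beta)-\langle\beta,\alpha^\vee\rangle f(\alpha)$ for all $\alpha,\beta\in\Dx$. Subtracting a homomorphism, we may assume that $f$ vanishes on a base. Then $f$ is invariant under the simple reflections, so it vanishes on all indivisible roots. If $\alpha,2\alpha\in\Dx$, the pair $(2\alpha,-\alpha)$ gives $f(2\alpha)=2f(\alpha)=0$.
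\end{proof}

\begin{proposition}\label{compare}
Let $M$ be a finite-dimensional $\Delta$-domain. Let $M=\bigoplus_{p\in P}M'_p$ be any Lie algebra grading by a free abelian group $P$ of finite rank such that $\sum_p(\dim M'_p)\,p=0$. Then there is a homomorphism $\phi\colon Q\to P$ with
\[
\dim M'_p=\sum_{\phi(\alpha)=p}\dim M_\alpha\qquad(p\in P).
\]
\end{proposition}

\begin{proof}
For $\alpha\in\Delta$ define
\[
\phi(\alpha)=\min\{\deg'x:\ 0\neq x\in M,\ \deg x=\alpha\}.
\]
The minimum exists because $\deg'$ takes finitely many values.

\smallskip
\emph{Step 1: $\phi(\alpha)+\phi(-\alpha)\ge0$ for $\alpha\in\Dx$.}
Let $(\alpha,\beta)$ be obtuse, and let $x$ and $y$ attain the minima $\phi(\alpha)$ and $\phi(\beta)$. By (D), applied to their leading terms, $(\ad x)^my$ is nonzero of degree $\beta+m\alpha$. Hence
\begin{equation}\label{sub}
\phi(\beta+m\alpha)\le\deg'\bigl((\ad x)^my\bigr)\le\phi(\beta)+m\phi(\alpha).
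\end{equation}
Now take $\beta=-\alpha$.

\smallskip
\emph{Step 2: $\phi(0)\ge0$.}
Suppose that $\deg z=0$ and $\deg'z<0$. Then $\ad z$ strictly lowers $\deg'$, so it is nilpotent. Put $D=\ad(\lt z)$. For $x\in M_\alpha$, the vector $D^nx$ is the $M_\alpha$-component of $(\ad z)^nx$. So $D$ is a nilpotent derivation preserving each $M_\alpha$.

We now imitate the usual proof that a domain of characteristic $0$ has no nonzero nilpotent derivation. Fix $\alpha\in\Dx$ and let $j\geq 0$ be largest with $D^jM_\alpha\ne0$. Choose $x\in M_\alpha$ with $D^jx\ne0$, and $0\ne y\in M_{-\alpha}$ with $Dy=0$. By the Leibniz rule and (D),
\[
D^{2j}[x,[x,y]]=\binom{2j}{j}[D^jx,[D^jx,y]]\ne0.
\]
As $[x,[x,y]]\in M_\alpha$, we get $2j\le j$, so $j=0$. Thus $D$ kills the generators of $M$, and $\lt z$ is a nonzero central element. This is a contradiction.

\smallskip
\emph{Step 3: summing.}
Take $(b_i)$ as in Lemma~\ref{flags}, and put $\alpha_i=\deg b_i$ and $p_i=\deg'b_i$. Each $\alpha$ occurs $d_\alpha=\dim M_\alpha$ times among the $\alpha_i$, and each $p$ occurs $\dim M'_p$ times among the $p_i$. By definition $p_i\ge\phi(\alpha_i)$. Therefore
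\[
0=\sum_ip_i\ \ge\ \sum_i\phi(\alpha_i)
=d_0\,\phi(0)+\sum_{0<\alpha\in\Delta}d_\alpha\bigl(\phi(\alpha)+\phi(-\alpha)\bigr)\ \ge\ 0.
\]
Equality must hold in every term, so
\begin{equation}\label{equal}
p_i=\phi(\alpha_i),\qquad\phi(0)=0,\qquad\phi(-\alpha)=-\phi(\alpha).
\end{equation}
Applying \eqref{sub} to $(-\alpha,-\beta)$ now shows that equality holds in \eqref{sub}. By Lemma~\ref{linear}, $\phi$ extends to a homomorphism on $Q$. Counting the $i$ with $p_i=p$ gives the dimension formula.
\end{proof}

\section{Lie tori and their centroids}\label{sec:centroid}

Let $L$ be a centreless Lie torus. It is perfect by (LT2) and (LT3). The centroid of any perfect Lie algebra is commutative, since $cd[x,y]=[cx,dy]=dc[x,y]$. Also $C$ preserves the spaces $L_\beta$, since they are the joint eigenspaces of the operators $\ad[e,f]$ in (LT2).

\begin{lemma}\label{domain}
\textup{(a)} $L$ is a $\Delta$-domain.
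\textup{(b)} Every nonzero $c\in C$ is injective.
\end{lemma}

\begin{proof}
(a) Passing to leading terms for the $\Lambda$-grading, it suffices to check (D) when $x$ is an element $e$ as in (LT2). Then $(e,[e,f],f)$ is an $\mathfrak{sl}_2$-triple, for which $y$ has weight $-m$. The module generated by $y$ is spanned by the vectors $(\ad f)^a(\ad e)^by$. It is finite-dimensional because $\Delta$ is finite. Hence $(\ad e)^my\ne0$.

(b) Suppose that the $Q$-graded ideal $\ker c$ is nonzero. If it lay in $L_0$, it would commute with every $L_\alpha$, $\alpha\neq0$, and so be central. Thus $cx=0$ for some $0\ne x\in L_\alpha$ with $\alpha\ne0$. If $(\alpha,\beta)$ is obtuse, then $[x,cL_\beta]=[cx,L_\beta]=0$, so $cL_\beta=0$ by (D). Any two nonzero roots are joined by a chain of obtuse pairs, because $\Delta$ is irreducible and an acute pair $\gamma,\delta$ is joined through $-\gamma$. Repeating the argument, $c$ kills every $L_\beta$ with $\beta\ne0$. So $c=0$.
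\end{proof}

Thus $C$ is an integral domain and $L$ is torsion-free, so $L\subseteq\tL$. Clearing denominators shows that $\tL=\bigoplus_\alpha KL_\alpha$ is a perfect $\Delta$-domain over $K$. It is finite-dimensional if $L$ is fgc.

\begin{lemma}\label{field}
Let $L$ be fgc.
\textup{(a)} The centroid of the $k$-algebra $\tL$ is $K$.
\textup{(b)} The transcendence degree of $K$ over $k$ is $\rank\Lambda$.
\end{lemma}

\begin{proof}
(a) This centroid is commutative and contains $K$, so each of its elements $\chi$ is $K$-linear. Since $L$ is fgc, $c\chi(L)\subseteq L$ for some $0\ne c\in C$. Then $c\chi\in C$, so $\chi\in K$.

(b) For $c\in C$ and $\gamma\in\Lambda$, let $c^\gamma$ send each $x\in L^\mu$ to the $L^{\mu+\gamma}$-component of $cx$. Comparing components shows that $c^\gamma\in C$. Fix $0\ne e\in L_\alpha^0$ with $\alpha\neq0$. By Lemma~\ref{domain}(b), $c\mapsto ce$ embeds $C$ in $L_\alpha$. So almost all $c^\gamma$ vanish, and $C=\bigoplus_\gamma C^\gamma$ is graded with $\dim_kC^\gamma\le1$. Let $\Gamma$ be the subgroup of $\Lambda$ generated by the $\gamma$ with $C^\gamma\neq0$.

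Choose nonzero homogeneous $c_1,\dots,c_r\in C$ whose degrees form a basis of $\mathbb Q\otimes\Gamma$. Distinct monomials in them have distinct degrees, so they are algebraically independent. For any nonzero homogeneous $c$, there are $n\ge1$ and monomials $u,w$ in the $c_i$ such that $c^nu$ and $w$ have the same degree. Then $c^nu\in kw$. So $K$ has transcendence degree $r=\rank\Gamma$.

It remains to show that $\Lambda/\Gamma$ is finite. As $L$ is fgc, the $\mu$ with $L^\mu\ne0$ lie in finitely many cosets of $\Gamma$. Let $0\ne x\in L_\alpha^\lambda$ with $\alpha\ne0$. Let $\beta\in\{\alpha,\alpha/2\}$ be an indivisible root, put $m=\langle\beta,\alpha^\vee\rangle>0$, and take $0\ne f\in L_{-\beta}^0$. By (D), $(\ad x)^m(\ad f)^2$ maps $L_\beta$ injectively to itself, shifting degrees by $m\lambda$. Iterating it on $L_\beta^0$ gives $L^{jm\lambda}\ne0$ for all $j\ge0$. Hence $\lambda$ has finite order modulo $\Gamma$. Such $\lambda$ generate $\Lambda$ by (LT3) and (LT4).
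\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An isomorphism $L\cong L'$ induces an isomorphism of centroids, and hence of central closures. So we may identify $\tL$ and $\tL'$ with one $k$-algebra $M$. By Lemma~\ref{field}, both $K$ and $K'$ are the centroid of $M$, and $\rank\Lambda=\rank\Lambda'$.

Over $K$, the finite-dimensional algebra $M$ is both a $\Delta$-domain and a $\Delta'$-domain. By \eqref{sym}, the second grading satisfies the hypothesis of Proposition~\ref{compare}. We obtain a homomorphism $\phi\colon Q\to Q'$, and the dimension formula gives $\phi(\Delta)=\Delta'$. So $\phi$ is onto. By symmetry there is also a surjection $Q'\to Q$, so the two lattices have the same rank and $\phi$ is bijective. Thus $\phi$ is an isomorphism of root systems, and in particular it respects short, long and extra-long roots. The dimension formula now reads $\dim_KKL_\alpha=\dim_KKL'_{\phi(\alpha)}$. Summing over $\alpha\in\Delta$ shows that the centroid ranks agree as well.
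\end{proof}

We also recover \cite[Theorem~5.4 and Corollary~5.6]{A}. Recall that an abelian subalgebra is \emph{split toral} if its adjoint action is simultaneously diagonalizable.

\begin{theorem}\label{max}
If $L$ is an fgc centreless Lie torus of type $(\Delta,\Lambda)$, then $KL_0^0$ is a maximal split toral $K$-subalgebra of $\tL$, and its root system is isomorphic to $\Delta$.
\end{theorem}

\begin{proof}
Let $\mathfrak t$ be any split toral $K$-subalgebra. Its weights generate a free abelian group $P\subseteq\mathfrak t^*$ that grades $\tL$. They span $\mathfrak t^*$ because $\tL$ is centreless. Their sum with multiplicities is $t\mapsto\tr\ad t$, which is zero because $\tL$ is perfect. By Proposition~\ref{compare}, $P$ is a quotient of $Q$. So $\dim_K\mathfrak t\le\rank Q$.

By (LT3), $L_0=\sum_{\alpha\ne0}[L_\alpha,L_{-\alpha}]$, so $L_0^0$ is spanned by the elements $[e,f]$ of (LT2). These act on $KL_\beta$ as the scalars $\langle\beta,\alpha^\vee\rangle$. Since $\ad$ is faithful, this identifies $KL_0^0$ with $\operatorname{Hom}(Q,K)$, the $K$-span of the coroots. So $KL_0^0$ is split toral of dimension $\rank Q$, with root system $\Delta$.
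\end{proof}

\section{Supplement: isomorphism implies isotopy}\label{sec:supp}

The next theorem is known from \cite{CGP} combined with \cite[Theorem~7.2]{A}. The result of \cite{CGP} is stronger, since it covers all multiloop algebras and specifies the conjugating group. I know of no earlier elementary proof. The argument is modelled on two devices from the valuation theory of division algebras \cite{TW}: recovering a valuation from a norm, and passing to the associated graded algebra.

\begin{theorem}\label{isotopy}
Suppose that an fgc centreless Lie algebra $L$ has two Lie torus structures $(L_\alpha^\lambda)$ and $({L'}_{\alpha}^{\lambda})$, of types $(\Delta,\Lambda)$ and $(\Delta',\Lambda')$. Then one can identify $\Lambda$ with $\Lambda'$ so that the two gradings of $C$ coincide and the following holds. There are a $C$-linear automorphism $\theta$ of $L$, an isomorphism $\phi\colon Q\to Q'$ and a homomorphism $s\colon Q\to\Lambda$ with
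\[
\theta(L_\alpha^\lambda)={L'}_{\phi(\alpha)}^{\lambda+s(\alpha)}\qquad(\alpha\in Q,\ \lambda\in\Lambda).
\]
\end{theorem}

Thus isomorphic fgc centreless Lie tori are isotopic in the sense of \cite[\S7]{A}, and $\Lambda/\Gamma$ is an isomorphism invariant. Also $\theta(L_0^0)={L'}_0^0$, which is Assumption~(C) of \cite[\S11]{A}.

\begin{proof}
Put $M=\tL$, $M_\alpha=KL_\alpha$ and $M'_\beta=KL'_\beta$.

\smallskip
\emph{Step 1: an automorphism of $M$.}
Take $\phi$, $b_i$ and $\alpha_i$ from the proof of Proposition~\ref{compare}. We saw that $\phi$ is an isomorphism of root systems. Write $[b_i,b_j]=\sum_lc_lb_l$ and $\alpha=\alpha_i+\alpha_j$. The leading terms of the $b_l$ are independent in both gradings. So, by \eqref{equal}, $c_l\ne0$ implies $\alpha_l\le\alpha$ and $\phi(\alpha_l)\le\phi(\alpha)$. Taking components of degrees $\alpha$ and $\phi(\alpha)$, and using the injectivity of $\phi$, we get
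\[
[\lt b_i,\lt b_j]=\sum_{\alpha_l=\alpha}c_l\lt b_l,\qquad
[\lt'b_i,\lt'b_j]=\sum_{\alpha_l=\alpha}c_l\lt'b_l.
\]
Hence $\lt b_i\mapsto\lt'b_i$ defines a $K$-automorphism $g$ of $M$ with $gM_\alpha=M'_{\phi(\alpha)}$. It need not preserve $L$.

\smallskip
\emph{Step 2: a common grading group.}
Let $c\in C$ be nonzero and homogeneous. For each $\alpha\in\Dx$, the ideal $cL$ contains an element $e\in L_\alpha$ as in (LT2), hence $[e,f]$, hence all of $L_\alpha$. So $cL=L$ and $c$ is a unit. It follows that $C^\gamma\ne0$ for every $\gamma\in\Gamma$. It also follows that $L_\alpha$ has a homogeneous $C$-basis: take $k$-bases of the $L_\alpha^\lambda$, with $\lambda$ running over representatives of $\Lambda/\Gamma$.

Conversely, every unit of $C$ is homogeneous, as one sees by comparing highest and lowest terms. Thus both $\Gamma$ and $\Gamma'$ are identified with $C^\times/k^\times$, and the two gradings of $C$ coincide. Since $\Lambda/\Gamma$ and $\Lambda'/\Gamma'$ are finite, we may regard $\Lambda$ and $\Lambda'$ as subgroups of $V=\mathbb Q\otimes\Gamma$. We put $L_\alpha^\lambda=0$ for $\lambda\in V\setminus\Lambda$, and likewise for the second structure.

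\smallskip
\emph{Step 3: valuations.}
Order $V$. For nonzero $x$ in $L$ or $C$, let $v(x)$ and $\bar x$ be its degree and leading term in the $\Lambda$-grading. By Lemma~\ref{domain}(b), $v(cx)=v(c)+v(x)$. So $v$ extends to $K$ and $M$ by $v(x/c)=v(x)-v(c)$ and $v(0)=-\infty$. We have $v(x+y)\le\max\{v(x),v(y)\}$ and $v([x,y])\le v(x)+v(y)$. We need four further properties.
\begin{itemize}
\item[(a)] $v((\ad x)^my)=mv(x)+v(y)$ for $x,y,m$ as in (D).
\item[(b)] For $0\ne z\in M_0$, $v(z)$ is the maximum of $v([z,x])-v(x)$ over all $0\ne x\in M_\alpha$, $\alpha\in\Dx$.
\item[(c)] $\{x\in M_\alpha:v(x)\le\lambda\}=L_\alpha^\lambda\oplus\{x\in M_\alpha:v(x)<\lambda\}$ for $\lambda\in V$.
\item[(d)] Let $\alpha\in\Dx$ and $d=\dim_KM_\alpha$. Let $N(x)$ be the determinant of $(\ad x)^2\colon M_{-\alpha}\to M_\alpha$ in fixed bases. Then $v(N(x))-2d\,v(x)$ is constant for $0\ne x\in M_\alpha$.
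\end{itemize}
For (a) and (b), clear denominators and take leading terms; then use (D) and the fact that $\bar z$ is not central. For (c), let $x=y/c$ with $y\in L_\alpha$, $c\in C$ and $v(x)=\lambda$. Then $u=\bar c^{-1}\bar y$ lies in $L_\alpha^\lambda$, and $v(y-cu)<v(y)$, so $v(x-u)<\lambda$.

For (d), a change of bases only changes the constant. So we may use homogeneous $C$-bases $(a_j)$ of $L_{-\alpha}$ and $(u_i)$ of $L_\alpha$. Since $N(cx)=c^{2d}N(x)$, we may also take $x\in L_\alpha$. The $(i,j)$ entry of the matrix has degree at most $2v(x)+v(a_j)-v(u_i)$. Its component in that degree is the corresponding entry for $\bar x$. By (D), $N(\bar x)\ne0$. So $N(\bar x)$ is the leading term of $N(x)$, of degree $2d\,v(x)+\sum_jv(a_j)-\sum_iv(u_i)$.

The $\Lambda'$-grading gives a function $v'$ with the same properties, and $v=v'$ on $K$ by Step~2.

\smallskip
\emph{Step 4: the leading part of $g$.}
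Apply (d) to both structures, with bases that correspond under $g$. The determinants for $x$ and $gx$ are then equal. So for each $\alpha\in\Dx$ there is $s(\alpha)\in V$ with
\begin{equation}\label{shift}
v'(gx)=v(x)+s(\alpha)\qquad(0\ne x\in M_\alpha).
\end{equation}
By (a) and Lemma~\ref{linear}, $s$ extends to a homomorphism $Q\to V$. By (b), equation \eqref{shift} also holds for $\alpha=0$.

By (c) and \eqref{shift}, $g$ induces $k$-linear bijections $\theta\colon L_\alpha^\lambda\to{L'}_{\phi(\alpha)}^{\lambda+s(\alpha)}$ for all $\alpha\in Q$ and $\lambda\in V$. They are characterized by
\[
v'(gx-\theta x)<\lambda+s(\alpha)\qquad(x\in L_\alpha^\lambda).
\]
This characterization gives $\theta[x,y]=[\theta x,\theta y]$ and $\theta(cx)=c\,\theta x$ for homogeneous $x,y,c$. So these maps add up to a $C$-linear automorphism of $L$.

Finally, $L_\alpha^0\ne0$ for simple roots $\alpha$, so $s(Q)\subseteq\Lambda'$. Then (LT4) gives $\Lambda\subseteq\Lambda'$, and by symmetry $\Lambda=\Lambda'$.
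\end{proof}

\end{document}
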